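\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\En}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{result}{Main Result}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Total variation distance between infinitely divisible and Gaussian laws: two-sided bounds in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the total variation distance between an infinitely divisible random vector and a Gaussian vector, from above and from below, by one explicit functional of the Lévy triplet. The two bounds differ by a constant factor and a constant change of scale, and no constant depends on the dimension. The lower bound holds for every infinitely divisible law; the upper bound asks for a Gaussian component. For arbitrary linear observations of the small jumps of a multivariate Lévy noise, the distance has the exact order of the norms of the third and fourth cumulant tensors, and no Gaussian component is needed if the jumps are stable-like. We also obtain a necessary and sufficient condition for the smoothed central limit theorem for negligible summands in growing dimension, and a criterion of Feldman--Hájek type for infinitely divisible sequences.
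\end{abstract}

\section{Introduction}

Any finite family of linear measurements of a Lévy noise is an infinitely divisible random vector. Examples are the increments of a multivariate Lévy process, and samples of an Ornstein--Uhlenbeck process, a moving average or a linear stochastic partial differential equation. In simulation one usually substitutes a Gaussian noise for the small jumps \cite{AR,CR}, and one would like to know when no statistical test can notice the substitution. As the dimension of the data grows with the number of measurements, the question is the following. When is an infinitely divisible vector, of arbitrary dimension, close to a Gaussian vector in total variation?

For weak convergence in fixed dimension, the answer is the criterion of Gnedenko and Kolmogorov \cite{GK}: the jumps above any fixed level must have vanishing intensity, and the truncated mean and covariance must converge. Carpentier, Duval and Mariucci \cite{CDM}, following \cite{MR}, sought a quantitative form of this criterion in total variation. They considered $n$ increments of a real Lévy process. Under a decay condition on the derivatives of the characteristic function, they bounded the distance by the probability of seeing a large jump, plus a term involving the third and fourth moments of the other jumps, plus $C/n$. They also showed that the distance tends to one when the corresponding quantities diverge, with a truncation level that differs by a power of $\log n$.

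Further upper bounds in fixed dimension are given in \cite{BQ,Chi}. In growing dimension there are sufficient conditions for Gaussian approximation in entropy or Wasserstein distance \cite{EMZ,FK}. Matching necessary conditions are known for particular models, such as sparse mixtures \cite{DJ,IS} and Wishart matrices and tensors \cite{BG,DK}. The detection radius of a random shift of a Gaussian vector is found in \cite{APV} under a regularity assumption. We know of no such result for general infinitely divisible laws. The classical criterion is a poor guide here: in high dimension, many jumps of unbounded size can go unnoticed, and no finite number of cumulants decides whether they do.

Let $Z$ be a standard Gaussian vector in $\R^d$. An affine change of variables reduces any nondegenerate Gaussian target to this one. For an infinitely divisible $X$ whose Lévy measure $\nu$ has bounded support, define its \emph{energy} at scale $t>0$ by
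\begin{equation}\label{eq:energy}
\En_t(X)=t|\E X|^2+\frac{t^2}{2}\|\mathrm{Cov}X-I\|^2+\iint\Big(e^{t\ip xy}-1-t\ip xy-\frac{t^2}2\ip xy^2\Big)\nu(dx)\nu(dy),
\end{equation}
where $\|\cdot\|$ is the Hilbert--Schmidt norm. For a general infinitely divisible $X$ set
\begin{equation}\label{eq:D}
\D_t(X)=\inf\Big\{\lambda+\sqrt{\En_t(X')}\Big\}.
\end{equation}
The infimum is over all ways of writing $X$, in law, as the independent sum of an infinitely divisible $X'$ with bounded jumps and a compound Poisson vector of intensity $\lambda$.

\begin{result}\label{res1}
There is an absolute constant $c_0>0$ such that, for every $d\geq1$ and every infinitely divisible vector $X$ in $\R^d$,
\[\TV(X,Z)\geq c_0\min\{1,\D_{c_0}(X)\}.\]
If the Gaussian component of $X$ has covariance at least $aI$, with $0<a\leq1$, then
\[\TV(X,Z)\leq \D_{1/a}(X).\]
\end{result}

The lower bound is the main contribution. It says that there is only one way for an infinitely divisible vector to look Gaussian: its jumps must split into a part that is unlikely to occur at all and a part of small energy. The change of scale between the two bounds cannot be removed from this statement (Section \ref{sec:lbcom}). For small jumps it has no effect, and we obtain the exact order of the distance.

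\begin{result}\label{res2}
Consider a Lévy process in $\R^d$ with Gaussian covariance $\Sigma$ and Lévy measure $\nu$ supported in $\{|x|\leq\eps\}$. Let $S=\Sigma+\int xx^\top\nu(dx)$ be invertible, set $\mu_k=\int(S^{-1/2}x)^{\otimes k}\nu(dx)$, and assume $|S^{-1/2}x|\leq\sqrt\Delta$ for $\nu$-almost every $x$. Suppose that $\Sigma\succeq aS$ with $a>0$, or that $\nu$ is comparable on $\{|x|\le\eps\}$ to a stable Lévy measure. Then the total variation distance between $n$ increments of step $\Delta$ and the Gaussian vector with the same mean and covariance is of exact order
\[\min\Big\{1,\ \sqrt n\Big(\frac{\|\mu_3\|}{\sqrt\Delta}+\frac{\|\mu_4\|}{\Delta}\Big)\Big\},\]
with constants independent of $d$, $n$, $\Delta$ and $\eps$.
\end{result}

Theorem \ref{thm:small} below proves this for arbitrary linear observations, which need not be independent. Main Result \ref{res1} also yields a theorem of Lindeberg--Feller type in growing dimension, and a criterion for an infinitely divisible sequence to be equivalent to a Gaussian one.

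Several ingredients are borrowed. The form ``rare jumps plus cumulants of the rest'' comes from \cite{CDM}. The kernel $e^{\ip xy}$ is that of the second moment method \cite{IS}, and the convolution arguments behind the upper bounds go back to Le Cam \cite{LC}. Two-sided rates of normal approximation in dimension one were obtained for sums in \cite{Hall} and on Wiener chaos in \cite{NP}.

Section \ref{sec:gauss} contains the upper bound, the lower bound and the application to small jumps. Section \ref{sec:further} treats sums and sequences. The theorems are proved in Section \ref{sec:proofs}, and the auxiliary results in Appendix \ref{app}.

\subsubsection*{Statistical setting and notation}

We write $\TV(X,Y)=\sup_B|\PP(X\in B)-\PP(Y\in B)|$. The law of $Z$ is $\gamma$, and $\|\cdot\|_p$ is the norm of $L^p(\gamma)$. The vector $Z$ is independent of whatever it is added to. The letters $c,C$ denote positive absolute constants, which may change from line to line.

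An infinitely divisible vector $X$ has a Gaussian covariance $A$ and a Lévy measure $\nu$. It has \emph{bounded jumps} if $\nu$ has bounded support. In that case we put
\[\kappa_1=\E X,\qquad\kappa_2=\mathrm{Cov}X-I,\qquad\kappa_k=\int x^{\otimes k}\nu(dx)\quad(k\geq3).\]
Since $\|\kappa_k\|^2=\iint\ip xy^k\nu(dx)\nu(dy)$ for $k\geq3$, we have $\En_t(X)=\sum_{k\geq1}t^k\|\kappa_k\|^2/k!$. The terms with even $k\geq4$ add up to
\[\En_t^+(X)=\iint\omega(t\ip xy)\,\nu(dx)\nu(dy),\qquad \omega(u)=\cosh u-1-\frac{u^2}2 .\]

We call the vector $X'$ in \eqref{eq:D} a \emph{truncation} of $X$ with \emph{removed intensity} $\lambda$. It is determined by its Lévy measure $\nu'\leq\nu$, and $\TV(X,X')\leq\lambda=(\nu-\nu')(\R^d)$. For any random vector $X$ and $0<s\leq1$ we set $X_{[s]}=\sqrt s\,X+\sqrt{1-s}\,Z$. This is the Gaussian dilution of \cite{DK}. It multiplies $\kappa_k$ by $s^{k/2}$, and
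\begin{equation}\label{eq:dil}
\D_t(X_{[s]})=\D_{st}(X),\qquad \TV(X_{[s]},Z)\leq\TV(X,Z).
\end{equation}
Finally, $X^{\otimes n}$ is the vector of $\R^{nd}$ formed by $n$ independent copies of $X$. Its Lévy measure lives on $n$ orthogonal subspaces. A truncation of $X^{\otimes n}$ therefore consists of $n$ truncations of $X$, whose removed intensities add up, as do their values of $\En_t$ and $\En^+_t$.

\section{Gaussian approximation of infinitely divisible laws in total variation distance}\label{sec:gauss}

\subsection{Upper bound results}

\begin{theorem}\label{thm:up}
Let $X$ be infinitely divisible with $A\succeq aI$, where $0<a\leq1$. Then $\TV(X,Z)\leq\D_{1/a}(X)$.
\end{theorem}

\subsubsection{Comments}

\paragraph{Discrete observations.} The cumulants of a truncation are affine in $\nu'$, so its energy is convex in $\nu'$. Averaging $n$ truncations gives
\[\D_t(X^{\otimes n})=\inf\Big\{n\lambda+\sqrt{n\,\En_t(X')}\Big\}.\]
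This is the functional to use for $n$ increments of a Lévy process.

\paragraph{Remark on the assumption.} Some smoothness is needed, since a lattice law can have arbitrarily small energy while being at distance one from $\gamma$. Theorem \ref{thm:small} shows that stable-like small jumps provide this smoothness by themselves.

\subsection{Lower bound}

\begin{theorem}\label{thm:low}
There is an absolute constant $c_0>0$ such that every infinitely divisible vector $X$, in every dimension, satisfies $\TV(X,Z)\geq c_0\min\{1,\D_{c_0}(X)\}$.
\end{theorem}

By \eqref{eq:dil}, the two theorems give a statement with no assumption on either side.

\begin{corollary}\label{cor}
For every infinitely divisible $X$ and $0<s\leq1/2$,
\[c_0\min\{1,\D_{c_0s}(X)\}\leq\TV(X_{[s]},Z)\leq\D_{2s}(X).\]
\end{corollary}

The proof of Theorem \ref{thm:low} has to produce a truncation from the sole fact that $\alpha=\TV(X,Z)$ is small. In high dimension the norm of a jump does not tell whether it should be removed, and we proceed as follows.
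\begin{itemize}
\item The truncation is chosen by a minimization. At the minimum, some normalized polynomial is large at each removed jump, while each remaining jump has small overlaps with the others (Lemma \ref{lem:trunc}).
\item A first test evaluates these polynomials at the data plus an imaginary Gaussian vector. It detects a single removed jump, so such jumps must be rare (Lemma \ref{lem:test}).
\item A second test detects the remaining jumps collectively, unless their energy is bounded (Proposition \ref{prop:test}).
\item Applied to about $1/\alpha$ copies of $X$, this shows that the density is close to its linearization in the Lévy triplet. The linear term is then estimated in $L^1$ (Proposition \ref{prop:lin}).
\end{itemize}

\subsubsection{Comments}\label{sec:lbcom}

\paragraph{Tightness of the bounds.} Add to $Z$ a Poisson number of jumps, of mean $d^{1-\theta}$ with $1/2<\theta<1$. Let each jump raise one uniformly chosen coordinate by $\sqrt{2q\log d}$. By symmetry and convexity,
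\[\D_t=d^{1-\theta}\min\Big\{1,\sqrt{(d^{2tq}-1)/d}\Big\},\]
which tends to zero as $d\to\infty$ if and only if $tq<\theta-1/2$. Up to an event of vanishing probability this is the sparse mixture model. Its detection boundary \cite{DJ} is $q=\theta-1/2$ for $\theta\leq3/4$ and $q=(1-\sqrt{1-\theta})^2$ for $\theta>3/4$. Hence there is no single $t$ for which $\D_t\to0$ is equivalent to $\TV\to0$, even when $A=I$. In this example each $\|\kappa_k\|$ tends to zero on both sides of the boundary, so cumulants of unbounded order are needed in \eqref{eq:energy}.

\paragraph{Relation to other works.} For $\nu=0$ the functional reduces to the known estimate of the distance between two Gaussian laws \cite{DMR}. The lower bound of \cite{CDM} uses cumulants only when their contribution exceeds a constant. Theorem \ref{thm:low} also gives the order of the distance when it is small.

\subsection{Examples}

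\subsubsection{Linear observations of the small jumps}

Let $L$ be a centered $\R^d$-valued Lévy white noise on a $\sigma$-finite measure space $(E,m)$. Per unit of mass, it has Gaussian covariance $\Sigma$ and a Lévy measure $\nu$ supported in $\{|x|\leq\eps\}$. We observe $X=\int F\,dL$, where $F$ is square integrable with values in the $N\times d$ matrices. Then $X$ is centered and infinitely divisible, with Gaussian covariance $\int F\Sigma F^\top dm$. Its Lévy measure is the image of $m\otimes\nu$ under $(e,x)\mapsto F(e)x$, restricted to $\R^N\setminus\{0\}$. We consider two conditions.
\begin{itemize}
\item[(G)] $\Sigma\succeq a\big(\Sigma+\int xx^\top\nu(dx)\big)$ for some $0<a\leq 1$.
\item[(S)] $c_-\nu_\beta\leq\nu\leq c_+\nu_\beta$ on $\{|x|\leq\eps\}$, for some $0<c_-\leq c_+$ and $0<\beta<2$. Here $\nu_\beta=\varrho^{-1-\beta}d\varrho\,\Lambda(dv)$ in polar coordinates, and $\Lambda$ is any finite measure on the unit sphere.
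\end{itemize}
Condition (S) allows $\Sigma=0$.

\begin{theorem}\label{thm:small}
Normalize $F$ so that $\mathrm{Cov}X=I$, and assume that $|F(e)x|\leq1$ for $m\otimes\nu$-almost every $(e,x)$. Let $r=\|\kappa_3(X)\|+\|\kappa_4(X)\|$. Then $\TV(X,Z)\geq c\min\{1,r\}$. Under {\rm(G)} or {\rm(S)} we also have $\TV(X,Z)\leq C'r$, where $C'$ depends only on $a$, or only on $\beta$ and $c_+/c_-$.
\end{theorem}

Main Result \ref{res2} is the case $E=(0,n\Delta]$, where $F(e)x$ places $(\Delta S)^{-1/2}x$ in block number $\lceil e/\Delta\rceil$ of $\R^{nd}$. For $d=1$, conditions (G) and (S) contain the two classes for which the Fourier assumption of \cite{CDM} is verified there. For these classes the logarithmic restriction on $\eps$ and the remainder $1/n$ disappear.

For dependent observations, take $d=1$ and observe $\int f_1dL,\dots,\int f_NdL$. Let $\Pi$ be the kernel of the orthogonal projection of $L^2(m)$ onto the span of the $f_j$, and define the numbers $S,\mu_3,\mu_4$ as in Main Result \ref{res2}. If $\eps^2\Pi(e,e)\leq S$ for all $e$, the theorem applies with
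\[r=|\mu_3|\Big(\iint\Pi^3\,dm\,dm\Big)^{1/2}+\mu_4\Big(\iint\Pi^4\,dm\,dm\Big)^{1/2}.\]

\subsubsection{Stable processes}

In Main Result \ref{res2} take $\Sigma=0$ and $\nu=\nu_\beta$ on $\{|x|\le\eps\}$, where $\Lambda$ is a probability with $\int vv^\top\Lambda(dv)=I/d$. The assumption on the jumps reads $(2-\beta)d\eps^\beta\leq\Delta$, and for $k=3,4$ the number $\|\mu_k\|^2$ is of order $\eps^{(k-2)\beta}d^k\iint\ip v{v'}^k\,d\Lambda\,d\Lambda$. The table gives the rate, and the level $\eps^*$ at which it is of order one, up to constants depending on $\beta$.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l||c|c|}
\hline
$\Lambda$ uniform on & $r$ & $\eps^*$\\ \hline\hline
the unit sphere & $\sqrt n\,d\,\eps^\beta/\Delta$ & $(\Delta/(d\sqrt n))^{1/\beta}$\\ \hline
$\pm e_1,\dots,\pm e_d$ & $\sqrt n\,d^{3/2}\eps^\beta/\Delta$ & $(\Delta/(d^{3/2}\sqrt n))^{1/\beta}$\\ \hline
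$e_1,\dots,e_d$ & $d\sqrt{n\eps^\beta/\Delta}$ & $(\Delta/(d^2n))^{1/\beta}$\\ \hline
\end{tabular}
\end{center}

\section{Total variation distance for sums and for infinite sequences}\label{sec:further}

Let $\xi_1,\dots,\xi_n$ be independent vectors in $\R^d$ with sum $T$. No moments are assumed. Let $Y$ be the compound Poisson vector whose Lévy measure $\nu$ is the sum of the laws of the $\xi_i$, restricted to $\R^d\setminus\{0\}$. Put
\[\eta_s=\sum_{i=1}^n\TV\big(2\sqrt s\,\xi_i+Z,\ Z\big)^2 .\]
The condition $\eta_s\to0$ says that individual summands are negligible against the noise.

\begin{theorem}\label{thm:sums}
For $0<s\leq1/2$,
\[c_0\min\{1,\D_{c_0s}(Y)\}-\eta_s\leq\TV(T_{[s]},Z)\leq\D_{2s}(Y)+\eta_s.\]
In particular, consider a triangular array, in arbitrarily varying dimensions, such that $\eta_s\to0$ for some $s>0$. The following are equivalent.
\begin{enumerate}
\item For some $s\in(0,1)$, $\TV(T_{[s]},Z)\to0$.
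\item For some $t>0$ there are measures $\nu'\leq\nu$ with bounded support such that
\[(\nu-\nu')(\R^d)+\Big|\int x\,d\nu'\Big|+\Big\|\int xx^\top d\nu'-I\Big\|+\Big\|\int x^{\otimes3}d\nu'\Big\|+\iint\omega(t\ip xy)\,d\nu'd\nu'\to0.\]
\end{enumerate}
\end{theorem}

Suppose for instance that the $\xi_i$ are centered, that $|\xi_i|\leq1$, and that their covariances $V_i$ sum to $I$. With $\xi_i'$ an independent copy of $\xi_i$, the chi-square bound gives $\eta_s\leq\sum_i(\E e^{4s\ip{\xi_i}{\xi_i'}}-1)\leq C\sum_i\|V_i\|^2$. For identically distributed summands the last sum is $d/n$. If it tends to zero, then by \eqref{eq:Dr} below, for each fixed $s\leq1/2$,
\[\TV(T_{[s]},Z)\to0\quad\Longleftrightarrow\quad\Big\|\sum_i\E\,\xi_i^{\otimes3}\Big\|+\Big\|\sum_i\E\,\xi_i^{\otimes4}\Big\|\to0 ,\]
where the exponents denote tensor powers.

Since the constants do not depend on the dimension, one can also pass to infinite sequences. Random translations of independent sequences and of Gaussian measures were studied, for instance, in \cite{OS} and \cite{Fer}. Below, the coordinates may be dependent.

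\begin{theorem}\label{thm:seq}
Let $(X_j)_{j\geq1}$ have infinitely divisible finite-dimensional marginals, and set
\[\D_t^\infty=\limsup_{p\to\infty}\ \sup_{q>p}\ \D_t\big((X_{p+1},\dots,X_q)\big).\]
If the law of $(X_j)$ is absolutely continuous with respect to that of a standard Gaussian sequence, then $\D^\infty_{c_0}=0$. Conversely, if all marginals have Gaussian covariance at least $aI$, with $0<a\le1$, and $\D^\infty_{1/a}=0$, then the two laws are equivalent.
\end{theorem}

\section{Proofs}\label{sec:proofs}

Define the tensor-valued Hermite polynomials $H_k$ by
\[\ell_\theta(y):=e^{\ip\theta y-|\theta|^2/2}=\sum_{k\geq0}\frac{\ip{H_k(y)}{\theta^{\otimes k}}}{k!},\]
and let $\ell^*_\theta$ be the sum of the terms with $k\geq4$. For $\theta$ in a bounded set, $|\ell_\theta^*(y)|\leq M|\theta|^4e^{M|y|}$ for some $M$. Vectors with bounded jumps have all exponential moments, so this justifies the exchanges of integrals below.

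We use three standard facts \cite{Jan}. First, the functions $\ip U{H_k}$ are orthogonal for different $k$, and $\|\ip U{H_k}\|_2^2=k!\|U\|^2$ for symmetric $U$. Second, multiplying the $k$-th Hermite component of a function by $s^{k/2}$, with $0\leq s\leq1$, does not increase its $L^1$ norm. Third, on polynomials of degree at most three the $L^1$, $L^2$ and $L^4$ norms are equivalent up to absolute constants. For $X$ with bounded jumps we set
\[g_t(X)=\sum_{k\geq1}\frac{t^{k/2}}{k!}\ip{\kappa_k}{H_k},\qquad\text{so that}\quad\|g_t(X)\|_2^2=\En_t(X).\]

Let $\mathsf e_j(u)=u^j/j!$ for $0\le j\leq3$ and $\mathsf e_4(u)=\sum_{k\geq4}u^k/k!$. We have
\begin{equation}\label{eq:omega}
|\mathsf e_j(u)|\leq3\,\omega(u)^{j/4}\quad(0\leq j\leq4),\qquad\omega(u)^j\leq\omega(ju)\quad(j=1,2,\dots).
\end{equation}
For $j\leq3$ the first bound follows from $u^4\leq24\,\omega(u)$. For $j=4$, note that each odd term of the series is at most $\sqrt{6/5}$ times the geometric mean of its neighbours. The second bound follows from $\omega(u)\omega(v)\leq\omega(u+v)$ for $u,v\geq0$, which holds coefficient by coefficient. In particular, the terms of $\En_t$ with $k\geq4$ add up to at most $3\En_t^+$.

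\subsection{Proof of Theorem \ref{thm:up}}

\begin{lemma}\label{lem:interp}
Let $X_0,X_1$ be infinitely divisible with bounded jumps and Gaussian covariances at least $aI$, where $a>0$. Let $Q(t)=\sum_{k\geq1}t^k\|\kappa_k(X_1)-\kappa_k(X_0)\|^2/k!$. Then $\TV(X_0,X_1)\leq\frac12\sqrt{Q(1/a)}$. Moreover, every infinitely divisible $X$ with bounded jumps satisfies
\begin{equation}\label{eq:taylor}
\|g_s(X)\|_1\leq2\,\TV(X,Z)+\tfrac12\En_{4s}(X),\qquad0<s\leq1/2.
\end{equation}
\end{lemma}

For any truncation $X'$ of $X$, the lemma gives $\TV(X,Z)\leq\lambda+\frac12\sqrt{\En_{1/a}(X')}$. Taking the infimum proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:low}}

\subsubsection{Preliminary: a truncation and two statistical tests}

In the following statements $X$ is infinitely divisible with bounded jumps. The first one shows that $\En^+$ is the only part of the energy that needs to be controlled.

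\begin{lemma}\label{lem:loworder}
There is an absolute $\delta_0>0$ with the following property. If $0<\delta\leq\delta_0$, $0<t\leq1$, $\TV(X,Z)\leq\delta$ and $\En_t^+(X)\leq\delta^2$, then $\En_{t/4}(X)\leq C\delta^2$.
\end{lemma}

A \emph{normalized family} is a sequence of polynomials $P_k(z)=\ip{U_k}{z^{\otimes k}}/\sqrt{k!}$, for $k=4,6,8,\dots$, where the $U_k$ are symmetric tensors with $\|U_k\|\leq1$. Given such a family, a point $z$ is \emph{$B$-large} if $P_k(z)\geq(B/2)^k$ for some $k$.

\begin{lemma}\label{lem:trunc}
Let $B\geq1$ and $\delta>0$. There are a truncation $X'$ of $X$ and a normalized family such that $(\nu-\nu')$-almost every point is $B$-large and, for $\nu'$-almost every $z$,
\begin{equation}\label{eq:pot}
\int\omega(6t\ip yz)\,\nu'(dy)\leq\frac1{12}\Big(\sqrt{\En^+_t(X')}+\delta\Big)\qquad\text{for all }0<t\leq(12B)^{-2}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:test}
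For any normalized family and $B\geq32$ there is a measurable $f:\R^d\to[0,1]$ such that $\E f(Z)\leq CB^{-8}$, and $\E f(z+Z)\geq3/4$ for every $B$-large $z$.
\end{lemma}

\begin{proposition}\label{prop:test}
Let $X$ be symmetric with covariance $I$, and let $0<\rho\leq1/2$. Assume that $\En^+_\rho(X)=1$ and that $\int\omega(2\rho\ip xy)\nu(dy)\leq1$ for $\nu$-almost every $x$. Then $\TV(X,Z)\geq c_1$, where $c_1>0$ is absolute.
\end{proposition}

\begin{proposition}\label{prop:lin}
There is an absolute $t_1>0$ such that $\D_{t_1}(X)\leq C\|g_1(X)\|_1$.
\end{proposition}

\subsubsection{Proof of Theorem \ref{thm:low}}

\paragraph{Step 1.} \emph{There are absolute $\alpha_0,t_0\in(0,1)$ such that every infinitely divisible $X$ with $\TV(X,Z)\leq\alpha_0$ has a truncation $X'$ with removed intensity at most one and $\En^+_{t_0}(X')\leq1$.}

Let $B$ be a large absolute constant. In this step $C$ does not depend on $B$. Put $\alpha_0=B^{-8}$, $\rho=(12B)^{-2}$ and $t_0=\rho/4$. First remove the jumps outside a ball so large that their intensity is at most $\alpha_0$. The resulting vector $\bar X$ has bounded jumps, Lévy measure $\bar\nu$, and $\TV(\bar X,Z)\leq2\alpha_0$.

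Apply Lemma \ref{lem:trunc} to $\bar X$ with $\delta=1$, obtaining $X'$ with removed intensity $\lambda$, and take $f$ from Lemma \ref{lem:test}. Then $\E f(\bar X)\leq CB^{-8}$, and $\E f(\bar X+z)\geq1/2$ for every $B$-large $z$. Realize $\bar X$ as $X'$ plus the removed jumps, whose number $\mathsf N$ is Poisson with mean $\lambda$. The Mecke formula \cite[Theorem 4.1]{LP} and the Cauchy--Schwarz inequality give
\[\frac\lambda2\leq\int\E f(\bar X+z)\,(\bar\nu-\nu')(dz)=\E[\mathsf Nf(\bar X)]\leq\sqrt{(\lambda+\lambda^2)\,CB^{-8}}.\]
For large $B$ this forces $\lambda\leq CB^{-8}$. Thus the total removed intensity is at most one, and $\TV(X',Z)\leq CB^{-8}$.

Suppose that $\En^+_{t_0}(X')>1$. By continuity there is $\tau\in(0,1/4)$ with $\En^+_{\rho\tau}(X')=1/4$. With $X''$ an independent copy of $X'$, set
\[V=\sqrt\tau\,(X'-X'')+\sqrt{1-2\tau}\,Z .\]
This vector is symmetric, its Gaussian covariance is at least $I/2$, and $\TV(V,Z)\leq\eta:=CB^{-8}$. Its Lévy measure $\nu_V$ is the sum of the images of $\nu'$ under $z\mapsto\pm\sqrt\tau z$. Hence $\En^+_\rho(V)=4\En^+_{\rho\tau}(X')=1$. By \eqref{eq:pot} with $t=\rho\tau$, for $\nu_V$-almost every $x$,
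\[\int\omega(2\rho\ip xy)\,\nu_V(dy)\leq\tfrac2{12}\big(\tfrac12+1\big)\leq1.\]

Only the covariance remains to be adjusted. Every term of $\En^+_t$ has degree at least four in $t$, so $\En^+_{\rho\sqrt\eta}(V)\leq\eta^2$. Lemma \ref{lem:loworder} then gives $\|\kappa_2(V)\|\leq C\sqrt\eta/\rho\leq CB^{-2}$. Let $V_0$ be obtained by subtracting $\kappa_2(V)$ from the Gaussian covariance of $V$. For large $B$ the new Gaussian covariance is at least $I/4$, so $\TV(V,V_0)\leq CB^{-2}$ by Lemma \ref{lem:interp}. Now $V_0$ satisfies the assumptions of Proposition \ref{prop:test}, whence $c_1\leq\TV(V_0,Z)\leq CB^{-2}$. This is a contradiction once $B$ is large enough.

\paragraph{Step 2.} Let $\alpha=\TV(X,Z)$. Since $\D_t$ is nondecreasing in $t$, it suffices to prove $\D_c(X)\leq C\alpha$ when $\alpha$ is below a small absolute constant. The case $\alpha=0$ is trivial.

Otherwise put $n=\lfloor\alpha_0/\alpha\rfloor$. Then $\TV(X^{\otimes n},Z^{\otimes n})\leq n\alpha\leq\alpha_0$, so Step 1 applies in dimension $nd$. One of the $n$ resulting truncations $X'$ of $X$ satisfies
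\[\lambda+\En^+_{t_0}(X')\leq2/n\leq C\alpha .\]
In particular $\TV(X',Z)\leq C\alpha$. Lemma \ref{lem:loworder} with $\delta=C\sqrt\alpha$ gives $\En_{t_0/4}(X')\leq C\alpha$. By \eqref{eq:taylor} with $s=t_0/16$,
\[\|g_1(X'_{[s]})\|_1=\|g_s(X')\|_1\leq C\alpha.\]
Proposition \ref{prop:lin} and \eqref{eq:dil} yield $\D_{st_1}(X')\leq C\alpha$. A truncation of $X'$ is also a truncation of $X$, so $\D_{st_1}(X)\leq\lambda+\D_{st_1}(X')\leq C\alpha$.\qed

\subsection{Proof of Theorem \ref{thm:small}}

Let $X$ be any centered infinitely divisible vector with covariance $I$ and jumps of norm at most one. Then $\|\kappa_k\|\leq\|\kappa_4\|$ for $k\geq4$. Moreover, a truncation with removed intensity $\lambda$ changes $\kappa_3$ and $\kappa_4$ by at most $\lambda$ in norm. Hence, with constants depending only on $t$,
\begin{equation}\label{eq:Dr}
c_t\big(\|\kappa_3\|+\|\kappa_4\|\big)\leq\D_t(X)\leq\sqrt{\En_t(X)}\leq C_t\big(\|\kappa_3\|+\|\kappa_4\|\big).
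\end{equation}
Theorems \ref{thm:low} and \ref{thm:up} now give the lower bound, and the upper bound under (G).

Assume (S) and put $b=c_+/c_-$. The idea is to let the jumps below each dyadic level supply a Gaussian component for the jumps above it. For $j\geq0$ let $\pi_j$ be the image of $m\otimes\nu|_{\{|x|\leq2^{-j}\eps\}}$ under $(e,x)\mapsto F(e)x$, and let $G_j=\int yy^\top\pi_j(dy)$. If $A$ is the Gaussian covariance of $X$, then $A+G_0=I$. By (S) and the homogeneity of $\nu_\beta$, for $k\geq4$,
\begin{equation}\label{eq:scal}
G_j\succeq b^{-1}2^{-j(2-\beta)}G_0,\qquad\iint|\ip y{y'}|^k\,d\pi_j\,d\pi_j\leq b^2\,2^{-2j(k-\beta)}\|\kappa_4(X)\|^2.
\end{equation}
The second bound also uses $|\ip y{y'}|^k\leq\ip y{y'}^4$ on the support of $\pi_0\otimes\pi_0$.

Let $\tilde\pi_j$ be the image of $\pi_j/8$ under $y\mapsto2y$. Let $X_j$ be centered, with Lévy measure $\pi_0-\pi_j+\tilde\pi_j$ and Gaussian covariance $A+G_j/2$. Then $\mathrm{Cov}X_j=I$ and
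\[\kappa_k(X_j)=\kappa_k(X)+(2^{k-3}-1)\int y^{\otimes k}\pi_j(dy),\qquad k\geq3 .\]
In particular $\kappa_k(X_0)=2^{k-3}\kappa_k(X)$, and Lemma \ref{lem:interp} with $a=1/2$ gives $\TV(X_0,Z)\leq Cr$.

The vectors $X_j$ and $X_{j+1}$ have the same first three cumulants. Their Gaussian covariances are at least $(8b)^{-1}2^{-j(2-\beta)}I$. By Lemma \ref{lem:interp} and \eqref{eq:scal},
\[\TV(X_j,X_{j+1})^2\leq b^2r^2\,2^{2j\beta}\sum_{k\geq4}\frac{(32\,b\,2^{-j\beta})^k}{k!}\leq b^2e^{32b}\,2^{-2j\beta}r^2.\]
Summing over $j$ gives $\TV(X_j,Z)\leq C'r$ for all $j$. Both $X_j$ and $X$ are obtained from a common vector by adding an independent centered vector of covariance $G_j$, and $G_j\to0$. So $X_j\to X$ in law, and we conclude by the lower semicontinuity of the total variation distance.\qed

\subsection{Proofs of Theorems \ref{thm:sums} and \ref{thm:seq}}

\paragraph{Theorem \ref{thm:sums}.} Let $p_i$ be the law of $\sqrt s\,\xi_i$, and let $q_i=p_i-\delta_{\{0\}}$, where $\delta_{\{0\}}$ is the Dirac mass at the origin. Taylor's formula in the convolution algebra gives
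\[e^{q_i}-p_i=\int_0^1(1-u)\,q_i*q_i*e^{uq_i}\,du,\]
and each $e^{uq_i}$ is a probability. The law $\mathcal N(0,(1-s)I)$ contains two convolution factors $\mathcal N(0,I/4)$, and the variation norm of $q_i*\mathcal N(0,I/4)$ is $2\,\TV(2\sqrt s\,\xi_i+Z,Z)$. Replacing the $p_i$ by $e^{q_i}$ one at a time, we obtain $\TV(T_{[s]},Y_{[s]})\leq\eta_s$. Corollary \ref{cor} gives the two inequalities.

Both $\eta_s$ and $\TV(T_{[s]},Z)$ are nondecreasing in $s$. So the first condition is equivalent to $\D_t(Y)\to0$ for some $t>0$. This is the second condition, by the remark after \eqref{eq:omega}.\qed

\paragraph{Theorem \ref{thm:seq}.} Let $\mu$ be the law of $(X_j)$ and $\mu'$ the standard Gaussian product measure. Let $\alpha_p$ be the total variation distance between their marginals on the coordinates $j>p$. It is the supremum over $q$ of the distances between the marginals on $p<j\leq q$.

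If $\mu\ll\mu'$, the reverse martingale theorem and Kolmogorov's zero-one law show that the density of the former marginal tends to one in $L^1$. Thus $\alpha_p\to0$, and Theorem \ref{thm:low} gives the first claim.

In the converse direction, Theorem \ref{thm:up} gives $\alpha_p\to0$. The sequence $(X_j)$ is, in law, the independent sum of some sequence and $\sqrt a$ times a standard Gaussian sequence. So under both $\mu$ and $\mu'$ the first $p$ coordinates have a positive conditional density given the others. A Borel set is therefore null if and only if its sections in $\R^p$ are Lebesgue null for almost every value of the other coordinates. Hence a null set of either measure has mass at most $\alpha_p$ under the other, for every $p$.\qed

\appendix
\section{Technical results}\label{app}

\subsection{Proofs of the auxiliary Lemmas}

\subsubsection{Proof of Lemma \ref{lem:interp}}

Let $e^{\psi_0}$ and $e^{\psi_0+\psi}$ be the characteristic functions of $X_0$ and $X_1$, and let $D_k=\kappa_k(X_1)-\kappa_k(X_0)$. Then $\psi(\xi)=\sum_{k\geq1}i^k\ip{D_k}{\xi^{\otimes k}}/k!$. For $v>0$ let $\sigma_v$ be the signed measure with density $\sum_kv^{-k/2}\ip{D_k}{H_k(y/\sqrt v)}/k!$ with respect to $\mathcal N(0,vI)$. Its Fourier transform is $\psi(\xi)e^{-v|\xi|^2/2}$, and its variation norm is at most $\sqrt{Q(1/v)}$.

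For $u\in[0,1]$, the exponent $\psi_0+u\psi$ corresponds to a convex combination of the two Lévy triplets. So $e^{\psi_0+u\psi}$ is the Fourier transform of $\mathcal N(0,aI)*\zeta_u$ for some probability $\zeta_u$. By Taylor's formula for the Fourier transforms, the law of $X_1$ minus the law of $X_0$ equals
\[\int_0^1\sigma_a*\zeta_u\,du=\sigma_a*\zeta_0+\int_0^1(1-u)\,\sigma_{a/2}*\sigma_{a/2}*\zeta_u\,du.\]
The first expression gives the first claim. For \eqref{eq:taylor}, use the second one with $X_0=Z$, $X_1=X_{[s]}$ and $a=1/2$. Then $\sigma_a*\zeta_0=g_s(X)\gamma$ and $Q(4)=\En_{4s}(X)$, and we conclude with \eqref{eq:dil}.\qed

\subsubsection{Proof of Lemma \ref{lem:loworder}}

For $0\le s\leq t/4$ let $x(s)$ be the $L^2$ norm of the part of $g_s(X)$ of degree at most three. The rest of $g_s(X)$ has $L^2$ norm at most $\sqrt3\,\delta$, and $\En_{4s}(X)\leq64x(s)^2+3\delta^2$. By \eqref{eq:taylor} and the equivalence of norms on cubic polynomials, $x(s)\leq C_1(\delta+x(s)^2)$ with $C_1$ absolute. If $4C_1^2\delta<1$, this excludes the value $x(s)=2C_1\delta$. Since $x$ is continuous and $x(0)=0$, we get $x(t/4)\leq2C_1\delta$.\qed

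\subsubsection{Proof of Lemma \ref{lem:trunc}}

The argument is modelled on the construction of equilibrium measures in potential theory. The index $k$ runs over $4,6,8,\dots$. For measurable $\chi:\R^d\to[0,1]$ put
\[\kappa_k^\chi=\int x^{\otimes k}\chi\,d\nu,\qquad N_k(\chi)=\Big(\frac{\|\kappa_k^\chi\|^2}{k!}+\delta^2\Big)^{1/2},\qquad\Phi(\chi)=\int(1-\chi)\,d\nu+\sum_kB^{-k}N_k(\chi).\]
These $\chi$ form a weak-$*$ compact subset of $L^\infty(\nu)$. Each $N_k$ is weak-$*$ continuous, because $|x|^k\in L^1(\nu)$. The first term of $\Phi$ is a supremum of continuous functions, namely the integrals over sets of finite measure. So $\Phi$ is lower semicontinuous, and it is finite at $\chi=1$. Let $\chi$ be a minimizer and $\nu'=\chi\nu$. The tensors $U_k=\kappa_k^\chi/(\sqrt{k!}\,N_k)$ define a normalized family, with
\[P_k(z)=\frac1{k!\,N_k}\int\ip yz^k\nu'(dy)\geq0.\]

Let $\varphi$ be bounded and vanish outside a set of finite $\nu$-measure. The derivative of $\Phi$ at $\chi$ in the direction $\varphi$ is $\int\varphi\,(\sum_kB^{-k}P_k-1)\,d\nu$. Termwise differentiation is allowed because $|P_k(z)|\leq|z|^k/\sqrt{k!}$ whatever $\chi$ is. By minimality, $\nu$-almost everywhere,
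\[\sum_kB^{-k}P_k\geq1\ \text{ on }\{\chi<1\},\qquad\sum_kB^{-k}P_k\leq1\ \text{ on }\{\chi>0\}.\]
Since $\sum_k2^{-k}=1/12$, the first inequality implies that the point is $B$-large. The second gives $P_k(z)\leq B^k$ for all $k$. For $t\leq1$ we have $N_k\leq t^{-k/2}(\sqrt{\En_t^+(X')}+\delta)$. Hence the left side of \eqref{eq:pot} equals
\[\sum_k(6t)^kN_kP_k(z)\leq\Big(\sqrt{\En_t^+(X')}+\delta\Big)\sum_k(6B\sqrt t)^k,\]
and the last sum is at most $1/12$ when $t\leq(12B)^{-2}$.\qed

\subsubsection{Proof of Lemma \ref{lem:test}}

Let $Z'$ be an independent copy of $Z$, let $W=Z+iZ'$, and extend each $P_k$ to a holomorphic polynomial on $\mathbb C^d$. Define
\[f(y)=\PP\big(|P_k(y+iZ')|\geq(B/16)^k\text{ for some }k\big).\]
Distinct monomials in $W$ are orthogonal and $\E|W_1|^{2j}=2^jj!$, so $\E|P_k(W)|^2=2^k\|U_k\|^2\leq2^k$. Markov's inequality gives $\E f(Z)\leq\sum_{k\geq4}(512/B^2)^k\leq CB^{-8}$.

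Now let $P_k(z)\geq(B/2)^k$. For fixed $W$, the polynomial $p(\zeta)=P_k(z+\zeta W)$ has degree at most $k$. Take $\zeta$ uniform on the unit circle, and let $M=\exp\E_\zeta\log|p(\zeta)|$. Factorizing $p$ and using Jensen's formula gives $|p(0)|\leq M$ and $\max_{|\zeta|=1}|p|\leq2^kM$; see \cite{Mah}. Thus $\log(2^kM/|p(\zeta)|)$ is nonnegative with mean $k\log2$. With probability at least $3/4$ it is at most $4k\log2$, and then
\[|p(\zeta)|\geq8^{-k}|p(0)|\geq(B/16)^k.\]
Since $\zeta W$ has the law of $W$, we obtain $\E f(z+Z)\geq3/4$.\qed

\subsection{Proofs of the Propositions involved in the proof of Theorem \ref{thm:low}}

\subsubsection{Proof of Proposition \ref{prop:test}}

Let $K(\theta)=\int\omega(\ip\theta z)\nu(dz)$. As $X$ is symmetric with covariance $I$, we have $\E\ell_\theta(X)=e^{K(\theta)}$. Let $\pi$ be the image of $\nu$ under $x\mapsto\rho x$. The assumptions and $2\rho^2\leq\rho$ give
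\begin{equation}\label{eq:hyp}
\int K\,d\pi=1,\qquad K(\theta)\leq K(2\theta)\leq1\quad\pi\text{-a.e.},\qquad\iint\omega(2\ip\theta{\theta'})\,d\pi\,d\pi\leq1 .
\end{equation}
The test statistic is $h=\int\ell_\theta^*\,\pi(d\theta)$. We have $\E h(Z)=0$ and $\E h(Z)^2=\iint\omega(\ip\theta{\theta'})\,d\pi\,d\pi\leq1$. Since $K(\theta)=O(|\theta|^4)$ at the origin,
\[\E h(X)=\int(e^K-1)\,d\pi\geq1.\]
A maximal coupling of $X$ and $Z$ and the Cauchy--Schwarz inequality now give
\[1\leq\sqrt{\TV(X,Z)}\,\Big(1+\sqrt{\E h(X)^2}\Big).\]
It remains to prove that $\E h(X)^2=\iint J\,d\pi\,d\pi\leq C$, where $J(\theta,\theta')=\E[\ell^*_\theta(X)\ell^*_{\theta'}(X)]$.

\paragraph{A pointwise bound on $J$.} Fix $\theta,\theta'$ satisfying the second condition in \eqref{eq:hyp}. Write $u=\ip\theta{\theta'}$, $K=K(\theta)$, $K'=K(\theta')$, $v=\ip\theta z$, $v'=\ip{\theta'}z$, and
\[\Gamma=\int\omega(v)\omega(v')\,\nu(dz).\]
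By \eqref{eq:omega}, $\Gamma\leq\frac12(K(2\theta)+K(2\theta'))\leq1$. The number $J$ is the sum of the coefficients of $s^it^j$, over $i,j\geq4$, in
\[\E[\ell_{s\theta}(X)\ell_{t\theta'}(X)]=\exp\Big(stu+\sum_{i+j\geq4}s^it^j\int\frac{v^i\,v'^j}{i!\,j!}\,\nu(dz)\Big).\]
This sum does not change if, in the exponent, every power of $s$ or $t$ above four is lowered to four. Indeed, this does not affect whether a product of monomials has degree at least four in each variable. The exponent then becomes
\[stu+\sum_{\substack{0\le i,j\leq4\\ i+j\geq4}}s^it^j\int \mathsf e_i(v)\,\mathsf e_j(v')\,\nu(dz).\]
Each $(i/4,j/4)$ in this sum lies in the triangle with vertices $(1,0)$, $(0,1)$, $(1,1)$. So $x^{i/4}y^{j/4}\leq x+y+xy$ for $x,y\geq0$. We apply this to $x=s^4\omega(v)$ and $y=t^4\omega(v')$, use \eqref{eq:omega}, and replace all coefficients by their absolute values. For all $s,t\geq1$ this gives
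\begin{equation}\label{eq:maj}
|J|\leq(st)^{-4}\exp\big(st|u|+C(s^4K+t^4K'+s^4t^4\Gamma)\big).
\end{equation}

Let $\Theta=KK'+\Gamma+u^4$. If $\Theta\geq1$, take $s=t=1$ to get $|J|\leq Ce^{|u|}$. If $0<\Theta<1$, then $1\leq1/\Theta\leq1/(KK')$. We can therefore choose $s^4\in[1,1/K]$ and $t^4\in[1,1/K']$ with $(st)^4=1/\Theta$, with the convention $1/0=\infty$. The exponent in \eqref{eq:maj} is then bounded, and $|J|\leq C\Theta$. If $\Theta=0$, let $s$ or $t$ tend to infinity to get $J=0$. Since $KK'+\Gamma\leq2$, in every case
\[|J|\leq C\Theta e^{|u|}\leq C\big(KK'+\Gamma+u^4e^{|u|}\big)\leq C\big(KK'+\Gamma+\omega(2u)\big).\]

\paragraph{Conclusion.} By \eqref{eq:hyp}, the first and third terms have $\pi\otimes\pi$-integral at most one. For the second, note that $\int\omega(\ip\theta z)\pi(d\theta)=K(\rho z)$. Hence $\iint\Gamma\,d\pi\,d\pi=\int K(\theta)^2\pi(d\theta)\leq1$.\qed

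\subsubsection{Proof of Proposition \ref{prop:lin}}

We need a fourth moment bound that does not deteriorate with the degree.

\begin{lemma}\label{lem:four}
Let $\pi$ be a Lévy measure with bounded support and $h=\int\ell_\theta^*\,\pi(d\theta)$. Assume that $\iint\omega(\ip\theta{\theta'})\,d\pi\,d\pi\leq R^2$, and that $\int\omega(6\ip\theta{\theta'})\,\pi(d\theta')\leq R$ for $\pi$-almost every $\theta$. Then $\|h\|_4\leq CR$.
\end{lemma}

\begin{proof}
Fix $\theta_1,\dots,\theta_4$. For each edge $e=ij$ of the complete graph on four vertices, put $u_e=\ip{\theta_i}{\theta_j}$, $w_e=\omega(u_e)$, $\bar w_e=\min\{w_e,1\}$ and $\tilde w_e=\omega(6u_e)$. By \eqref{eq:omega}, $\tilde w_e\geq\max\{w_e,w_e^6\}$. From $\E\prod_i\ell_{s_i\theta_i}(Z)=\prod_{ij}e^{s_is_ju_{ij}}$ we obtain
\[\Big|\E\prod_i\ell^*_{\theta_i}(Z)\Big|=\Big|\sum_n\prod_e\mathsf e_{n_e}(u_e)\Big|\leq C\sum_n\prod_ew_e^{n_e/4}.\]
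Here $n$ runs over the elements of $\{0,\dots,4\}^6$ with $\sum_{e\ni i}n_e\geq4$ at each vertex $i$. We claim that each product $\prod_ew_e^{n_e/4}$ is bounded by a term of one of the forms
\begin{equation}\label{eq:forms}
w_ew_{e'}\ \ (\{e,e'\}\text{ a perfect matching}),\qquad w_e\tilde w_{e'}\tilde w_{e''}\ \ (\{e,e',e''\}\text{ a spanning tree}).
\end{equation}
There are finitely many such terms, and each has $\pi^{\otimes4}$-integral at most $R^4$. For a tree, integrate the two vertices outside $e$, leaves first, and then the edge $e$. So the claim implies the lemma.

We first find a set $F$ of edges, either a perfect matching or a star with three edges, such that
\begin{equation}\label{eq:cover}
\prod_e\bar w_e^{\,n_e/4}\leq\prod_{e\in F}\bar w_e .
\end{equation}
By continuity we may assume that all $\bar w_e>0$. Maximize $s_1s_2s_3s_4$ subject to $s_i\geq1$ and $s_is_j\bar w_{ij}\leq1$. The left side of \eqref{eq:cover} is at most $(s_1s_2s_3s_4)^{-1}$. The edges with $s_is_j\bar w_{ij}=1$ cover every vertex. So either they contain a perfect matching $F$, or they form exactly a star $F$. In the second case the centre has $s_i=1$; otherwise we could divide its value by a number slightly above one, multiply the values at the leaves by the same number, and increase the product. In both cases $(s_1s_2s_3s_4)^{-1}=\prod_F\bar w_e$, which proves \eqref{eq:cover}.

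It follows that $\prod_ew_e^{n_e/4}\leq\prod_F\bar w_e\prod_e\max\{1,w_e\}$. If $w_e\leq1$ for all $e\notin F$, the right side equals $\prod_Fw_e$ and the claim holds. Otherwise the graph $F\cup\{e:w_e>1\}$ is connected. It has a spanning tree $\mathcal T$ containing an edge $e^*$ of maximal weight. Edges of $\mathcal T$ outside $F$ have $\bar w_e=1$, so $\prod_F\bar w_e\leq\prod_{\mathcal T}\bar w_e$. The right side is then at most $w_{e^*}^6\prod_{\mathcal T\setminus\{e^*\}}w_e$, which is bounded by a term of the second form in \eqref{eq:forms}.
\end{proof}

We turn to the proposition. Let $\alpha=\|g_1(X)\|_1$. We may assume $\alpha>0$, since otherwise all $\kappa_k$ vanish. Fix an absolute $B\geq64$ so large that Lemma \ref{lem:test}, used with $B/2$, gives $\E f(Z)\leq1/4$. Apply Lemma \ref{lem:trunc} with this $B$ and $\delta=\alpha$, obtaining $X'$ with removed intensity $\lambda$. Let $f$ be the function given by Lemma \ref{lem:test} for the resulting family and $B/2$.

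\paragraph{Control of the removed intensity.} Put $f_0=f-\E f(Z)$ and $\Psi(z)=(\E f_0(z/2+Z))^4$. If $z$ is $B$-large, then $z/2$ is $(B/2)$-large, so $\Psi(z)\geq1/16$. Let $Z_1,\dots,Z_4$ be independent copies of $Z$ with average $\bar Z$. The vector $2\bar Z$ is standard Gaussian and independent of the differences $Z_j-\bar Z$. Therefore
\[\Psi(z)=\E\varphi(z+Z)=\int\varphi\,\ell_z\,d\gamma,\qquad\text{where}\quad\varphi(y)=\E\prod_{j=1}^4f_0\big(y/2+Z_j-\bar Z\big),\quad|\varphi|\leq1.\]
Since $\Psi(z)=O(|z|^4)$ at the origin, $\varphi$ is orthogonal to all polynomials of degree at most three. The function $g_1(X)$ is such a polynomial plus $\int\ell_z^*\,\nu(dz)$. As $\Psi\geq0$, we obtain
\[\frac\lambda{16}\leq\int\Psi\,d\nu=\int\varphi\,g_1(X)\,d\gamma\leq\alpha.\]
Moreover $g_1(X)-g_1(X')=\int(\ell_z-1)(\nu-\nu')(dz)$, so $\|g_1(X')\|_1\leq\alpha+2\lambda\leq33\alpha$.

\paragraph{Control of the energy.} Let $t_1=(12B)^{-2}$ and $g=g_{t_1}(X')$. Then $\|g\|_1\leq33\alpha$, and the same bound holds for the even part $G(y)=(g(y)+g(-y))/2$. Let $\pi$ be the average of the images of $\nu'$ under $z\mapsto\pm\sqrt{t_1}z$, and let $h=\int\ell_\theta^*\,\pi(d\theta)$. Then $G$ is the orthogonal sum of $h$ and a quadratic polynomial, and $\|h\|_2^2=\En^+_{t_1}(X')$.

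By \eqref{eq:pot}, Lemma \ref{lem:four} applies with $R=\|h\|_2+\alpha$. Hence $\|G\|_4\leq C(\|G\|_2+\alpha)$, and H\"older's inequality gives
\[\|G\|_2^3\leq\|G\|_1\|G\|_4^2\leq C\alpha\,(\|G\|_2+\alpha)^2.\]
Thus $\|G\|_2\leq C\alpha$, and in particular $\En^+_{t_1}(X')\leq C\alpha^2$. By the remark after \eqref{eq:omega}, the Hermite components of $g$ of degree at least four have total $L^2$ norm at most $C\alpha$. The remaining cubic polynomial then has $L^1$ norm, and hence $L^2$ norm, at most $C\alpha$. We conclude that $\D_{t_1}(X)\leq\lambda+\|g\|_2\leq C\alpha$.\qed

\end{document}
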